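# Single-Crossing Differences without Convex Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent's preferences depend on a type in an open convex subset of $\mathbb R^n$. I show that single-crossing differences along every line segment of types forces utility to be ordinally affine in the type, provided preferences are continuous and the alternatives form a connected space that is genuinely at least three-dimensional. No lotteries, convex environment, separability, differentiability, or diversity axiom are needed, and the bound of three is sharp. A version for smooth preferences needs no linear structure on types: a compact family that satisfies the Spence–Mirrlees condition and is closed under Paretian compromise is either single crossing or linear. For one-dimensional types and planar alternatives, one ordinal closure condition characterizes the two-factor form of Kartik, Lee, and Rappoport, answering a question they pose. The results apply to multidimensional screening and to the foundations of expected utility.

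**Keywords:** single crossing, convex choice, intermediate preferences, multidimensional screening

## 1. Introduction

### 1.1. Overview

**Motivation.** Single crossing is an ordinal hypothesis, and much of its appeal is that it seems to commit the modeler to no functional form. Kartik, Lee, and Rappoport (2024), hereafter KLR, found a limit to this freedom. Let $u(a,\theta)$ be the utility of type $\theta$ from alternative $a\in A$. Call the environment *convex* if the functions $u(a,\cdot)$ form a convex set, as they do under expected utility over lotteries. In such an environment, single-crossing differences (SCD) forces the two-factor form
$$u(a,\theta)=g_1(a)f_1(\theta)+g_2(a)f_2(\theta)+h(\theta).\tag{1}$$

Kartik and Kleiner (2024) obtained a counterpart for multidimensional types. They show that single crossing along every line segment of types is what makes local incentive constraints sufficient along segments. Over lotteries, and under regularity conditions, it leaves only one-dimensional preferences and those represented by the affine form
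$$w(a)+\theta\cdot v(a).\tag{2}$$

Both results rest on the ability to mix utilities. One might therefore hope that deterministic models, or models without expected utility, contain a large supply of nonlinear single-crossing preferences. KLR close by asking what SCD implies outside convex environments, and when it fails to deliver a form like (1). A simple example supports the hope.

**Example 1.** Let $A=\Theta=\mathbb R^2_{++}$ and $u(a,\theta)=(a_1+\theta_1)/(a_2+\theta_2)$. The difference $u(a,\theta)-u(b,\theta)$ has the sign of
$$a_1b_2-a_2b_1+\theta_1(b_2-a_2)+\theta_2(a_1-b_1).$$
This is affine in $\theta$, so it is single crossing on every segment. For the three pairs among $(1,1)$, $(2,2)$, and $(4,3)$, the expressions are $\theta_1-\theta_2$, $\;2\theta_1-3\theta_2-1$, and $\theta_1-2\theta_2-2$. Each changes sign on $\Theta$, so under a representation (2) each would be proportional to the corresponding utility difference. Those differences are linearly dependent, whereas the three expressions are not. Hence no representation (2) exists. □

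**Results.** This paper shows that such examples are a low-dimensional phenomenon. Theorem 1 says that once alternatives vary in three or more dimensions, single crossing on segments is *equivalent* to the affine form. The representation is cardinally unique, although the hypotheses are ordinal. The conclusion also holds on far more general spaces, as long as no piece of an indifference surface is shared by a whole hyperplane of types.

Theorem 2 shows that, for smooth preferences, reparameterizing types offers no escape. It assumes no linear structure on types, only that any two types have a Paretian compromise within the family.

Theorem 3 returns to KLR's one-dimensional types. There the form (1) is not automatic. It holds exactly when an ordinal closure condition does.

**Applications.** Section 4 lists all quasilinear valuations of two or more attributes for which local incentive constraints suffice along segments. It also derives expected utility from a dynamic-consistency requirement, without the diversity axiom of Gilboa and Schmeidler (2003).

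### 1.2. An Intuition

Under single crossing on segments, the types indifferent between $a$ and $b$ form a hyperplane. It is the zero set of an affine function $h_{ab}$, known up to a positive factor. An affine representation places each alternative at a point $g(a)$ in the vector space of affine functions, so that $g(a)-g(b)$ points in the direction $h_{ab}$. We are thus given the directions of the edges of a graph and must find its vertices.

If some type is indifferent among three alternatives, transitivity makes their three directions coplanar, and the triangle can be drawn. With four alternatives, five edges fix the drawing and the sixth may come out wrong. For a planar figure, getting it right is a real restriction, a form of Desargues' axiom. For a tetrahedron it is automatic, because the sixth edge is the intersection of two faces. A planar figure that can be perturbed into a tetrahedron inherits the property.

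The difficulty is that transitivity has force only where hyperplanes meet *inside* the type space, which may be tiny. Many pairs are ranked the same way by every type and reveal no direction at all. The proof therefore first draws the alternatives near one indifference set. It then patches these drawings over the space of pairs (type, utility level), which is simply connected even when $A$ is not.

### 1.3. Related Literature

Single crossing on segments is Grandmont's (1978) notion of intermediate preferences. Caplin and Nalebuff (1991) work with the special case (2). Grandmont asked whether there are other multidimensional examples, and Kartik and Kleiner (2024) provide some. Theorem 1 confines all such examples to degenerate configurations.

Gilboa and Schmeidler (2003) derive a linear representation for preferences indexed by beliefs. Their diversity axiom requires every ranking of any four alternatives to occur, so it excludes any dominated alternative. O'Callaghan (2019) and Perea (2025) weaken or replace diversity by adding axioms on triples and quadruples of alternatives. Here the consistency of quadruples is derived.

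The tetrahedron argument itself is classical. It is the reason Desargues' theorem holds in space but not in every plane (Hilbert, 1899), and versions of it appear in Gilboa and Schmeidler's proof and in the theory of power diagrams (Aurenhammer, 1987).

Theorems 1 and 3 parallel Debreu (1960), where separability yields additivity with three factors but needs a closure condition with two. The condition in Theorem 3 adapts the Reidemeister figure of web geometry (Blaschke and Bol, 1938). Theorem 2 reaches a conclusion like Harsanyi's (1955) without expected utility. Caradonna and Raines (2026) obtain comparable utilities from ordinal preferences by a different route, based on a common numeraire.

## 2. Single-Crossing Differences on Segments

Unless stated otherwise, $A$ is a connected, locally path-connected metric space, $\Theta\subseteq\mathbb R^n$ is nonempty, open, and convex, and $u:A\times\Theta\to\mathbb R$ is continuous. Write $D_{ab}(\theta)\equiv u(a,\theta)-u(b,\theta)$, and $a\sim_\theta b$ if $D_{ab}(\theta)=0$. Alternatives are *equivalent*, written $a\approx b$, if every type is indifferent between them. Following KLR, $A$ is *minimal* if distinct alternatives are never equivalent.

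**Definition 1.** The function $u$ has *segment SCD* if $D_{ab}(\theta)>0$ and $D_{ab}(\theta')\ge0$ imply that $D_{ab}>0$ at every type strictly between $\theta$ and $\theta'$.

Let $V$ be the vector space of affine functions on $\mathbb R^n$. An *affine representation* is a map $g:A\to V$ such that $g(a)(\theta)-g(b)(\theta)$ always has the sign of $D_{ab}(\theta)$. This is the form (2), and it clearly implies segment SCD.

Call a pair $a,b$ *contested* if $a\not\approx b$ but some type is indifferent between them. The following is essentially due to Grandmont (1978).

**Lemma 1.** *Suppose $u$ has segment SCD. For each contested pair there is a unique $h_{ab}\in V$ with unit gradient and $\operatorname{sign}D_{ab}=\operatorname{sign}h_{ab}$ on $\Theta$. The contested pairs form an open set, on which $h_{ab}$ is continuous.*

Write $H_{ab}$ for the hyperplane $\{h_{ab}=0\}$. By the lemma, segment SCD says that on each segment, each $D_{ab}$ is either identically zero or strictly single crossing in KLR's sense.

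## 3. Single-Crossing Differences in General Environments

### 3.1. The Characterization

**Definition 2.** A set $S\subseteq A$ is a *wall* if, for some connected open $W\subseteq A$, the set $W\setminus S$ is the union of two disjoint nonempty open sets. A set $S$ is *flat* if there is a hyperplane $H$ meeting $\Theta$ such that every type in $H\cap\Theta$ is indifferent among all of $S$. The function $u$ is *curved* if no wall is flat.

The typical wall is a piece of an indifference surface. When $n\ge2$, it suffices for curvedness that no two types are both indifferent over the same wall.

**Theorem 1.** *Assume that no alternative is best for every type or worst for every type, and that either*

1. *$A$ is a manifold, possibly with boundary, of dimension at least three, and is minimal; or*
2. *$u$ is curved.*

*Then $u$ has segment SCD if and only if it has an affine representation $g$. The representation is continuous, and it is unique up to replacing $g$ by $\lambda g+\ell$ with $\lambda>0$ and $\ell\in V$.*

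Some remarks on the hypotheses are in order.

Condition 1 counts attributes. Example 1 shows that three cannot be replaced by two. Adding an irrelevant attribute to that example shows that minimality cannot be dropped. When alternatives matter only through some statistics, the theorem can be applied to the space of those statistics.

Condition 2 allows infinite-dimensional spaces of alternatives. It also covers two-dimensional ones with enough curvature, such as Euclidean preferences in the plane.

Bliss points and thick or disconnected indifference sets are permitted. Unanimously best or worst alternatives are excluded because they can require infinite utility, as a zero bundle does under Cobb–Douglas preferences.

Finally, if $u$ is curved and no type has a best or worst alternative, Definition 1 can be relaxed to KLR's weak SCD on each segment (Lemma 8).

### 3.2. Dispensing with Coordinates on Types

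Segment SCD refers to a given parameterization of types. Could a nonlinear family have single crossing along curves instead?

In this subsection, $\Theta$ is any compact metric space and $A\subseteq\mathbb R^k$ is open and connected. Both $u$ and $\nabla_a u$ are jointly continuous, and $\partial u/\partial a_k>0$. Assume the *Spence–Mirrlees condition*: at each $a$, distinct types have distinct vectors of marginal rates of substitution against good $k$. Fix $a^*\in A$ and let $m(\theta)\in\mathbb R^{k-1}$ be that vector at $a^*$.

Call $\theta$ a *compromise* between $\theta'$ and $\theta''$ if it differs from both and weakly prefers $a$ to $b$ whenever both of them do.

**Theorem 2.** *Every two distinct types have a compromise in $\Theta$ if and only if $m(\Theta)$ is convex and one of the following holds:*

1. *$m(\Theta)$ is a point or a segment, and the sign of every $D_{ab}$ is monotonic along it; or*
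2. *preferences are represented by $w(a)+m(\theta)\cdot v(a)$ for some $w$ and $v$.*

Thus a model that always contains a Paretian planner for two of its agents is either a single-crossing model or a linear one. In the second case, every such planner maximizes a weighted sum of the two agents' utilities.

### 3.3. One-Dimensional Types

Now let $\Theta$ be any linearly ordered set with at least three elements. Assume KLR's *strict SCD*: for $a\ne b$, the sign of $D_{ab}$ is monotonic and vanishes at most once. The utilities of any two types then identify the alternative, so the natural domain is planar.

**Definition 3.** The function $u$ satisfies *closure* if the following holds for all types $\eta$, all types $\theta_1,\theta_2,\theta_3\neq\eta$, and all alternatives $a_0,\dots,a_3$ and $a'_0,\dots,a'_3$. If
$$a_i\sim_\eta a_i'\quad(i=0,\dots,3),\qquad a_{i-1}\sim_{\theta_i}a_i\ \text{ and }\ a'_{i-1}\sim_{\theta_i}a'_i\quad(i=1,2,3),$$
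then every type indifferent between $a_0$ and $a_3$ is also indifferent between $a_0'$ and $a_3'$.

Each change from $a_i$ to $a_i'$ is worth nothing to $\eta$, and consecutive changes are worth the same to another type. If only two factors matter, all four changes must be the same change.

**Theorem 3.** *Let $A\subseteq\mathbb R^2$ be open and connected. Suppose each $u(\cdot,\theta)$ is continuous with connected indifference sets, and $u$ has strict SCD. Then preferences have a representation of the form (1) if and only if $u$ satisfies closure.*

Closure can fail in a textbook screening model.

**Example 2.** Let $u((q,\tau),\theta)=q^\theta-\tau$, with quantity $q>1$, payment $\tau\in\mathbb R$, and $\theta\in[0,2]$. The hypotheses of Theorem 3 hold. Take $\eta=0$, $(\theta_1,\theta_2,\theta_3)=(1,2,1)$, and
$$(a_i)=(9,0),\,(2,-7),\,(5,14),\,(10,19),$$
$$(a_i')=(17,0),\,(10,-7),\,(11,14),\,(16,19).$$
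The premises of closure hold. Type $2$ gets $81$ from both $a_0$ and $a_3$, but $289$ from $a_0'$ and $237$ from $a_3'$. So these preferences have no two-factor representation. By KLR's theorem, no representation of them makes the environment convex. □

## 4. Applications

### 4.1. Multidimensional Screening

Kartik and Kleiner (2024, Proposition 1) prove that segment SCD holds if and only if every locally incentive compatible mechanism on a line segment of types is incentive compatible. Under the hypotheses of Theorem 1, therefore, "integrating up" local constraints along segments is valid only for affine preferences. This is so even if the designer is restricted to deterministic mechanisms. With transfers, the valuations can be listed.

**Corollary 1.** *Let $Y\subseteq\mathbb R^k$ be open and connected, with $k\geq2$. Let $u((y,\tau),\theta)=\pi(y,\theta)-\tau$ on $Y\times\mathbb R$, with $\pi$ continuous. Suppose $\pi(y,\cdot)-\pi(y',\cdot)$ is nonconstant whenever $y\neq y'$. Then $u$ has segment SCD if and only if*
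$$\pi(y,\theta)=r(\theta)+\frac{\gamma(y)(\theta)}{\ell(\theta)}\qquad\text{or}\qquad\pi(y,\theta)=r(\theta)+\frac1\kappa\log\gamma(y)(\theta),$$
*where $\gamma:Y\to V$, $\ell\in V$, and $\kappa\ne0$. In the first form $\ell$ is positive on $\Theta$, and in the second each $\gamma(y)$ is.*

**Proof.** The two forms have the affine representations $\gamma(y)-\tau\ell$ and $\kappa^{-1}e^{-\kappa\tau}\gamma(y)$.

Conversely, Theorem 1 gives a representation $g$. Adding $s$ to every payment leaves preferences unchanged, so uniqueness gives
$$g(y,\tau+s)=\lambda(s)g(y,\tau)+c(s).$$
Here $\lambda$ and $c$ are continuous, $\lambda(s+s')=\lambda(s)\lambda(s')$, and $c(s+s')=\lambda(s)c(s')+c(s)$. Hence $\lambda(s)=e^{-\kappa s}$ for some $\kappa$.

If $\kappa=0$, then $c$ is linear and $g=\gamma(y)-\tau\ell$. If $\kappa\ne0$, symmetry in $s$ and $s'$ gives $c(s)=(1-\lambda(s))c_0$, and so $g-c_0=\kappa^{-1}e^{-\kappa\tau}\gamma(y)$. The positivity claims hold because payments are disliked. Finally, fix $y_0$ and use the indifference between $(y_0,0)$ and $(y,\pi(y,\theta)-\pi(y_0,\theta))$ to solve for $\pi$. ∎

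### 4.2. Expected Utility without Diversity

Let $\Theta$ be the set of full-support beliefs over finitely many states, and let $u(\cdot,\theta)$ describe an agent's ranking of actions at belief $\theta$. Segment SCD is then a form of dynamic consistency. If $a$ is weakly preferred to $b$ after both realizations of a binary signal, and strictly after one, then it is strictly preferred beforehand.

An affine function of the belief is an expectation. So under the hypotheses of Theorem 1, this requirement alone implies that the agent maximizes $\sum_s\theta_s\,g_s(a)$ for some state-dependent utilities $g_s$. They are unique up to a common scale and state-specific constants. Dominated actions are allowed, and actions need not be mixed.

## 5. Conclusion

With multidimensional types and three or more attributes, linearity comes from single crossing itself, and the convex environment can be dropped. With one-dimensional types, what the convex environment adds is closure.

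I have not classified the multidimensional families with flat walls, such as Example 1. Nor do I know how far the Spence–Mirrlees condition in Theorem 2 can be weakened. Finite sets of alternatives lie outside the method.

## Appendix A. Proofs of Lemma 1 and Theorem 1

### A.1. Preliminaries

**Proof of Lemma 1.** Let $D_{ab}(\theta)=0\ne D_{ab}(\theta')$. By Definition 1, on the line through these types, $D_{ab}$ has the sign of $D_{ab}(\theta')$ between them and the opposite sign beyond $\theta$. So $\{D_{ab}>0\}$ and $\{D_{ab}<0\}$ are nonempty, and every zero of $D_{ab}$ lies in the closure of both. The two sets are open, convex, and disjoint. Hence some $h_{ab}$ with unit gradient is positive on the first and negative on the second. It vanishes at every zero of $D_{ab}$, and it is clearly unique.

A pair is thus contested exactly when $D_{ab}$ takes both signs, which is an open condition. If $(a_j,b_j)$ converges to a contested pair $(a,b)$, the functions $h_{a_jb_j}$ eventually have zeros on a fixed segment, so they are bounded. Any limit point is nonnegative where $D_{ab}>0$ and nonpositive where $D_{ab}<0$. It therefore equals $h_{ab}$. ∎

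For the rest of Appendix A, assume segment SCD and the hypotheses of Theorem 1. By Lemma 1, the types who are indifferent among all members of a given set of alternatives form the intersection of $\Theta$ with an affine subspace, possibly empty.

**Condition 1 implies condition 2.** Suppose a flat set $S$, with hyperplane $H$, disconnects a connected open set $W$ as in Definition 2. Removing the manifold's boundary from $W$, we may assume that $W$ is a manifold without boundary.

Take $\theta\in\Theta\setminus H$. Two members of $S$ that are indifferent for $\theta$ are indifferent for all types, so $u(\cdot,\theta)$ is injective on $S$ by minimality. The set $S\cap W$ is closed in $W$, so it is a countable union of compact sets, each of which embeds in $\mathbb R$. By the countable sum theorem it has dimension at most one. But no set of dimension at most $k-2$ disconnects a connected $k$-manifold (Hurewicz and Wallman, 1941, Chapters III–IV). This is a contradiction.

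From now on, then, $u$ is curved. Call a level $t$ *intermediate for $\theta$ in $W$* if it lies strictly between two values of $u(\cdot,\theta)$ on $W$.

**Lemma 2.** *Let $W\subseteq A$ be nonempty, open, and connected.*

(a) *If $t$ is intermediate for $\theta$ in $W$, then $\{a\in W:u(a,\theta)=t\}$ is not covered by finitely many flat sets.*

(b) *The set of types indifferent among all of $W$ is empty or has codimension at least three.*

**Proof.** (a) Working in $W$, let $P$ be the interior of the closure of $\{u(\cdot,\theta)>t\}$, and let $S$ be the boundary of $P$. Then $S$ is nonempty, because $W$ is connected, and it lies in the level set. Every neighborhood of a point of $S$ meets both $P$ and the complement of its closure. So every nonempty relatively open subset of $S$ contains a wall.

Closures of flat sets are flat. If finitely many closed flat sets covered $S$, then in a minimal cover one of them would contain a nonempty relatively open subset of $S$. This would give a flat wall.

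(b) Call this set of types $L$. Since $A$ is connected and is not a single point, $W$ contains a wall, namely its intersection with a small sphere. So $W$ is not flat, and $L$ is empty or has codimension at least two. Suppose the codimension is two, and take $\theta\notin L$. An intermediate level set of $\theta$ in $W$ is a wall. All types in $L\cup\{\theta\}$ are indifferent over it, and hence so are all types in the hyperplane they span. This contradicts curvedness. ∎

### A.2. Triangles and Quadruples

An assignment $p$ of elements of $V$ to alternatives *fits* a contested pair $ab$ if $p(a)-p(b)$ is a positive multiple of $h_{ab}$.

Say that $a,b,c$ form a *triangle* if $ab$ and $ac$ are contested, and $H_{ab}$ and $H_{ac}$ are distinct and intersect in $\Theta$. By transitivity, $bc$ is then contested, and $h_{bc}$ vanishes on $H_{ab}\cap H_{ac}$. So
$$h_{bc}=\mu h_{ba}+\nu h_{ac}.\tag{3}$$
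At a type with $h_{ac}=0<h_{ba}$, transitivity gives $h_{bc}>0$. Hence $\mu>0$, and likewise $\nu>0$. The definition is therefore symmetric in $a,b,c$. Lemma 1 and (3) yield two facts.

**(T1)** The triangles form an open subset of $A^3$.

**(T2)** If $a,b,c$ form a triangle and $p$ fits $ab$, there is exactly one value $p(c)$ for which $p$ also fits $ac$ and $bc$. It depends continuously on $c$.

**Lemma 3.** *Suppose any three of $a,b,c,d$ form a triangle. If $p$ fits five of the six pairs, it fits the sixth.*

**Proof.** Let the sixth pair be $cd$, and normalize $p(a)=0$.

First suppose $h_{ab},h_{ac},h_{ad}$ are linearly independent, so that $p(b),p(c),p(d)$ are too. By (3), $h_{cd}$ lies in the span of $p(c)$ and $p(d)$. It also lies in the span of $p(c)-p(b)$ and $p(d)-p(b)$. These two planes meet in the line through $p(c)-p(d)$. Both $h_{cd}$ and $p(c)-p(d)$ are positive combinations of $h_{ca}$ and $h_{ad}$, so $p$ fits $cd$.

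Otherwise, let $L=H_{ab}\cap H_{ac}\cap\Theta$, which is nonempty and has codimension two. By Lemma 2(b), there are $d_j\to d$ such that some type in $L$ is not indifferent between $a$ and $d_j$. For large $j$, any three of $a,b,c,d_j$ form a triangle, and $h_{ab},h_{ac},h_{ad_j}$ are independent. Define $p(d_j)$ from $a$ and $b$ by (T2). By the first case, $p$ fits $cd_j$. In the limit, $p(c)-p(d)$ is a nonnegative multiple of $h_{cd}$. It is nonzero because $h_{ac}$ and $h_{ad}$ are independent. ∎

### A.3. Representation near One Indifference Set

Let $M$ be the open set of pairs $(\theta,t)$ such that $t$ is intermediate for $\theta$ in $A$. In this subsection and the next, fix $x=(\theta_0,t_0)\in M$ and let $I=\{a:u(a,\theta_0)=t_0\}$.

**Lemma 4.** *There is a continuous map $g$ from a neighborhood of $I$ to $V$ such that*
$$\operatorname{sign}D_{bc}(\theta)=\operatorname{sign}\,(g(b)-g(c))(\theta)\tag{4}$$
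*for all $(b,c,\theta)$ in a neighborhood of $I\times I\times\{\theta_0\}$.*

**Proof.** *Step 1: anchors.* For a hyperplane $H$ through $\theta_0$, being indifferent for all types in $H\cap\Theta$ is an equivalence relation on $I$. Call its classes the *lines* of direction $H$. Lines are flat. Two inequivalent members $a,b$ of $I$ lie on exactly one line, of direction $H_{ab}$. Three members of $I$ form a triangle exactly when no line contains all three.

By Lemma 2(a), we can successively choose five *anchors* in $I$, no three on a line. Define $p$ on two of them so that it fits that pair, and extend it to the others by (T2). By Lemma 3, $p$ fits every pair of anchors.

*Step 2: defining $g$.* Fix $b_0\in I$. The anchors not equivalent to $b_0$ occupy at least three distinct lines through $b_0$. Indeed, a line holds at most two of the five anchors, and if $b_0$ is equivalent to one anchor, the other four lie on distinct lines through it.

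Choose anchors $e_1,e_2,e_3$ on distinct lines through $b_0$. For $b$ near $b_0$, use (T1) and (T2) to define $g^{b_0}(b)$ so that, together with $p$, it fits $be_1$ and $be_2$. By Lemma 3 it also fits $be_3$. Any other anchor $e\not\approx b_0$ lies on a different line through $b_0$ from at least two of $e_1,e_2,e_3$, so Lemma 3 applies again. Thus, on an open neighborhood of $b_0$, the map $g^{b_0}$ is continuous and fits $be$ for every anchor $e\not\approx b_0$.

If $b_1\in I$ lies in this neighborhood, then $b_1,e_1,e_2$ form a triangle. Both $g^{b_0}$ and $g^{b_1}$ fit $be_1$ and $be_2$ for $b$ near $b_1$, so they agree near $b_1$ by (T2). Combining the maps $g^{b_0}$ with a locally finite partition of unity therefore gives a continuous $g$, defined on a neighborhood of $I$, that equals $g^{b_0}$ near each $b_0\in I$.

*Step 3: verifying (4).* Suppose (4) fails along a sequence $(b_j,c_j,\theta_j)\to(b_0,c_0,\theta_0)$, with $b_0,c_0\in I$. After passing to a subsequence, one of three cases holds.

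*Case 1: $b_j\approx c_j$ for all $j$.* Then $b_0\approx c_0$. For large $j$, the same two anchors determine $g(b_j)$ and $g(c_j)$ through (T2). So $g(b_j)=g(c_j)$, and (4) holds, a contradiction.

*Case 2: $b_jc_j$ is contested, and the distance from $\theta_0$ to $H_{b_jc_j}$ tends to zero.* We may assume $h_{b_jc_j}\to h$, where $h$ has unit gradient and $h(\theta_0)=0$. Then $D_{b_0c_0}$ is nonnegative where $h>0$ and nonpositive where $h<0$. So it vanishes on $H\cap\Theta$, where $H=\{h=0\}$. Hence $b_0$ and $c_0$ lie on a common line $\Lambda$ of direction $H$.

At least three anchors lie off $\Lambda$, and they span three lines. Each of $b_0$ and $c_0$ lies on at most one of these, because two of them meet only in alternatives equivalent to an anchor off $\Lambda$. So there are anchors $e,e'$ off $\Lambda$ whose line misses both $b_0$ and $c_0$.

For large $j$, both $e,e',b_j$ and $e,e',c_j$ form triangles, by (T1). So do $e,b_j,c_j$, because $H_{b_je}$ and $H_{b_jc_j}$ converge to the distinct hyperplanes $H_{b_0e}$ and $H$ through $\theta_0$. The same holds for $e',b_j,c_j$. By Lemma 3, $g$ fits $b_jc_j$. So (4) holds, a contradiction.

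*Case 3: $D_{b_jc_j}$ has no zero on a fixed open ball $B$ around $\theta_0$.* Say it is positive there. Then $D_{b_0c_0}\ge0$ on $B$ with a zero at $\theta_0$, so $b_0\approx c_0$ by Lemma 1. Take anchors $e,e'$ that form a triangle with $b_0$, and put $\delta_j=g(b_j)-g(c_j)$.

A type in $B\cap H_{b_je}$ is indifferent between $b_j$ and $e$, and so strictly prefers $e$ to $c_j$. For large $j$, the pairs $b_je$ and $c_je$ are fitted. Hence $\delta_j>0$ on the nonempty set $B\cap H_{b_je}$, and likewise on $B\cap H_{b_je'}$.

We may assume $\delta_j/\|\delta_j\|\to\delta\ne0$. Then $\delta\ge0$ on $B\cap H_{b_0e}$ and on $B\cap H_{b_0e'}$. If $\delta(\theta_0)=0$, the affine function $\delta$ would vanish on two distinct hyperplanes, and so would be zero. Hence $\delta(\theta_0)>0$. Then $\delta_j(\theta_j)>0$ for large $j$, and (4) holds, a contradiction. ∎

### A.4. Scales

A *scale* is a real function $U(\theta,t)$ on an open subset of $M$ that is locally strictly increasing in $t$. It is *affine at* $(b_0,\theta_0)$ if there is a continuous $V$-valued map $\gamma$, defined near $b_0$, such that
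$$U(\theta,u(b,\theta))=\gamma(b)(\theta)\qquad\text{for all }(b,\theta)\text{ near }(b_0,\theta_0).$$
This is an open condition on $(b_0,\theta_0)$. A scale is *good at* $x$ if it is affine at $(b_0,\theta_0)$ for every $b_0\in I$.

A *crossing path* is a path $\Pi$ in $A$ from an alternative with $u(\cdot,\theta_0)<t_0$ to one with $u(\cdot,\theta_0)>t_0$. The intermediate value theorem and compactness give:

**(P)** For $(\theta,t)$ near $x$, some $a\in\Pi$ has $u(a,\theta)=t$. Given any neighborhood of $\Pi\cap I$, all such $a$ lie in it once $(\theta,t)$ is close enough to $x$.

**Lemma 5.** *Some scale is good at $x$.*

**Proof.** Take $g$ from Lemma 4 and a crossing path $\Pi$, and let $K=\Pi\cap I$. For $(\theta,t)$ near $x$, set $U(\theta,t)=g(a)(\theta)$, where $a\in\Pi$ has $u(a,\theta)=t$. Since $K$ is compact, (4) holds on a product neighborhood of $K\times K\times\{\theta_0\}$. By (P), $U$ is well defined and strictly increasing in $t$ near $x$.

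For $b_0\in I$, (4) also holds on a product neighborhood of $\{b_0\}\times K\times\{\theta_0\}$. Hence $U(\theta,u(b,\theta))=g(b)(\theta)$ for $(b,\theta)$ near $(b_0,\theta_0)$. ∎

**Lemma 6.** *Let $W$ be open and connected, with $t_0$ intermediate for $\theta_0$ in $W$. If scales $U$ and $U'$ are both affine at $(b_0,\theta_0)$ for every $b_0\in W\cap I$, then $U'=\lambda U+\ell$ near $x$, for some $\lambda>0$ and $\ell\in V$.*

**Proof.** Write $\gamma$ and $\gamma'$ for the associated local maps. By Lemma 2(a), $W\cap I$ contains a triangle $e_1,e_2,e_3$.

Let $b_0\in W\cap I$ and $e_i\not\approx b_0$. Because $U$ is strictly increasing in $t$, there is a ball around $\theta_0$ on which $\gamma(b)-\gamma(e_i)$ has the sign of $h_{be_i}$ for all $b$ near $b_0$. For $b$ close enough to $b_0$, the hyperplane $H_{be_i}$ meets this ball. So $\gamma$ fits $be_i$, and the same holds for $\gamma'$.

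In particular, both maps fit the three sides of the triangle. By (T2), after replacing $U$ by some $\lambda U+\ell$, they agree at its vertices. Every $b_0\in W\cap I$ forms a triangle with two of the vertices, so $\gamma=\gamma'$ near $b_0$ by (T2). Thus $U$ and $U'$ agree at $(\theta,u(b,\theta))$ for all $(b,\theta)$ in a neighborhood of $(W\cap I)\times\{\theta_0\}$. By (P), applied to a crossing path in $W$, these points cover a neighborhood of $x$. ∎

**Lemma 7.** *A scale that is good at $x$ is good at all points near $x$.*

**Proof.** Let $U$ be good at $x$, and parameterize a crossing path $\Pi$ by $[0,1]$. Define
$$s_1=\sup\{s:u(\Pi(s),\theta_0)<t_0\},\qquad s_2=\inf\{s\ge s_1:u(\Pi(s),\theta_0)>t_0\}.$$
Then $K=\Pi([s_1,s_2])$ is a compact connected subset of $I$. So there are a connected open set $W\supseteq K$ and a ball $B$ around $\theta_0$ such that $U$ is affine at every point of $W\times B$. By the choice of $s_1$ and $s_2$, the level $t_0$ is intermediate for $\theta_0$ in $W$.

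For $x'=(\theta',t')$ near $x$, we have $\theta'\in B$, and $t'$ is intermediate for $\theta'$ in $W$. Lemma 5 gives a scale $U'$ that is good at $x'$. By Lemma 6 applied at $x'$, we have $U=\lambda U'+\ell$ near $x'$. Hence $U$ is good at $x'$. ∎

### A.5. Completing the Proof

*Step 1: a global scale.* Let $T$ be the set of types indifferent among all of $A$. By Lemma 2(b), $T$ is empty or is the intersection of $\Theta$ with an affine subspace of codimension at least three. So $\Theta\setminus T$ is connected and simply connected. The open set $M$ projects onto $\Theta\setminus T$ with intervals as fibers. It is therefore homotopy equivalent to $\Theta\setminus T$, and is also connected and simply connected.

By Lemmas 5 and 7, each point of $M$ has a connected neighborhood carrying a scale that is good at all its points. By Lemma 6 with $W=A$, the germ of any good scale at any point of that neighborhood is the germ of exactly one transform $\lambda U+\ell$ of that scale. The germs of good scales thus form a covering space of $M$. As $M$ is simply connected, the covering has a global section. This is a scale $U$ on all of $M$ that is good everywhere. It is strictly increasing in $t$ on each fiber.

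Let $Z$ be the open set of pairs $(a,\theta)$ such that $a$ is neither best nor worst for $\theta$. For $(a,\theta)\in Z$, let $G(a,\theta)\in V$ be the affine function that agrees with $\theta'\mapsto U(\theta',u(a,\theta'))$ near $\theta$. Then $G$ is continuous on $Z$ and locally constant in $\theta$.

*Step 2: $G(a,\theta)$ does not depend on $\theta$.* Suppose $G(a,\theta)\neq G(a,\theta')$, and let $\sigma$ be the segment from $\theta$ to $\theta'$. For all $b$ near $a$ and all small $z\in\mathbb R^n$, we have $G(b,\theta+z)\ne G(b,\theta'+z)$. So $b$ is best or worst for some type on $\sigma+z$.

Each of these two possibilities defines a closed set of pairs $(b,z)$. Hence one of them holds throughout some product $W\times B$, where $W$ is open and connected and $B$ is an open ball. By Lemma 2(b), choose $z\in B$ such that type $\theta+z$ is not indifferent over $W$. By Lemma 2(a), there are inequivalent $b,c\in W$ with $b\sim_{\theta+z}c$.

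The function $h_{bc}$ vanishes at an endpoint of $\sigma+z$, so we may label the pair to make $h_{bc}\le0$ on that segment. Put $z'=z-\varepsilon\nabla h_{bc}$, which lies in $B$ for small $\varepsilon>0$. Every type on $\sigma+z'$ strictly prefers $c$ to $b$. So $b$ is best for none of them and $c$ is worst for none of them, a contradiction.

*Step 3: the representation.* Every $a$ has some $\theta$ with $(a,\theta)\in Z$. Otherwise, the types for whom $a$ is best and those for whom it is worst would partition the connected set $\Theta\setminus T$ into two relatively closed sets. Then $a$ would be best for all types or worst for all types.

So $g(a)\equiv G(a,\theta)$ is well defined and continuous on $A$. It satisfies (4) whenever $(b,\theta)$ and $(c,\theta)$ are in $Z$.

The set $Z$ is dense. Otherwise, on some open product $W\times B$, every alternative would be best for every type, or every alternative would be worst for every type. This contradicts Lemma 2(b). By continuity, then, $D_{ab}(\theta)>0$ implies $g(a)(\theta)\ge g(b)(\theta)$.

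To make this strict, use connectedness to choose $c$ and $d$ with $u(a,\theta)>u(c,\theta)>u(d,\theta)>u(b,\theta)$. Then
$$g(a)(\theta)\ge g(c)(\theta)>g(d)(\theta)\ge g(b)(\theta).$$

Now let $D_{ab}(\theta)=0$. If $a\approx b$, then $g(a)=g(b)$ by construction. If not, $\theta$ is a limit of types on each side of $H_{ab}$, so $g(a)(\theta)=g(b)(\theta)$. Thus $g$ is an affine representation.

*Step 4: uniqueness.* Any affine representation $g'$ fits every contested pair. By Step 3 and Lemma 2(a), every alternative belongs to a triangle. So $g'$ is continuous, by (T1) and (T2). Hence $U'(\theta,u(a,\theta))\equiv g'(a)(\theta)$ defines a scale on $M$ that is good everywhere. Lemma 6 and the connectedness of $M$ give $U'=\lambda U+\ell$, and therefore $g'=\lambda g+\ell$. ∎

## Appendix B. Proof of Theorem 2

The following lemma is in the setting of Section 2.

**Lemma 8.** *Suppose $u$ is curved, no type has a best or a worst alternative, and the sign of every $D_{ab}$ is monotonic on every segment. Then $u$ has segment SCD.*

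**Proof.** Each set $\{D_{ab}>0\}$ is open and convex, with a convex complement in $\Theta$. So it is empty, all of $\Theta$, or cut out by an open half-space. In the last case, $D_{ab}$ vanishes on the bounding hyperplane.

If segment SCD fails, then for some $a,b$, the set $P=\{D_{ab}>0\}$ is bounded by a hyperplane $H$ that meets $\Theta$, while $N=\{D_{ab}<0\}$ is not the opposite side of $H$. The closure of $N$ then misses $H\cap\Theta$, since otherwise $N$ would meet $P$. So all types close to $H\cap\Theta$ on the side opposite $P$ are indifferent between $a$ and $b$.

Fix $\theta_1\in H\cap\Theta$ and any $c\sim_{\theta_1}b$. Suppose $D_{bc}(\theta_2)\neq 0$ for some $\theta_2\in H\cap\Theta$. Say it is positive, the other case being symmetric. Then $\{D_{bc}>0\}$ is bounded by a hyperplane $H'\neq H$ that meets the segment $[\theta_1,\theta_2]$. Near the meeting point, on the side opposite $P$, the functions $D_{ac}$ and $D_{bc}$ have the same sign. So $H'$ also bounds $\{D_{ac}>0\}$. All types in $H'\cap\Theta$ are then indifferent among $a$, $b$, and $c$. This is impossible, because $H'$ meets $P$.

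Hence the indifference set of $\theta_1$ through $b$ is flat. It is a wall, because $b$ is neither best nor worst for $\theta_1$. This contradicts curvedness. ∎

**Proof of Theorem 2.** For "if", the type whose value of $m$ is the midpoint is a compromise.

For "only if", note that $m$ is a homeomorphism onto its image. Identify $\Theta$ with $m(\Theta)$. Write $a^\varepsilon$ for $a$ with $\varepsilon$ less of good $k$.

*Step 1: single crossing on segments.* Let $J$ be the closed set of types who weakly prefer $a$ to $b$ whenever both $\theta'$ and $\theta''$ do. Then $J$ lies in the segment $[\theta',\theta'']$. Indeed, for $\theta$ outside the segment, some $\xi\in\mathbb R^k$ has a positive inner product with $(\theta',1)$ and $(\theta'',1)$ and a negative one with $(\theta,1)$. For small $\varepsilon>0$, both $\theta'$ and $\theta''$ strictly prefer $a^*+\varepsilon\xi$ to $a^*$, while $\theta$ has the opposite preference.

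If $J$ were not the whole segment, it would have a gap with endpoints in $J$. A compromise between those endpoints would belong to $J$ and, by the same argument, lie inside the gap. So $J=[\theta',\theta'']$. Hence $\Theta$ and all the sets $\{D_{ab}\geq0\}$ are convex. Replacing $a$ by $a^\varepsilon$ shows that the sets $\{D_{ab}>0\}$ are convex too. So the sign of each $D_{ab}$ is monotonic on segments. If $\Theta$ has dimension at most one, we are done.

*Step 2: interior types.* Otherwise, restrict $u$ to the relative interior of $\Theta$, which has dimension at least two. A flat set then lies in a common level set of two distinct types. Their gradients are everywhere linearly independent, by the Spence–Mirrlees condition. So that level set is a submanifold of codimension two and disconnects no connected open set. Thus $u$ is curved. No type has a best or worst alternative, so Lemma 8 and Theorem 1 give a continuous affine representation $g$ for the interior types.

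*Step 3: boundary types.* Let $\theta$ be a boundary type and put $\phi(a)=g(a)(\theta)$. By continuity, $\phi(a)>\phi(b)$ implies $D_{ab}(\theta)\ge0$, and $D_{ab}(\theta)>0$ implies $\phi(a)\ge\phi(b)$. Applying the first implication to $a^\varepsilon$ makes its conclusion strict.

Suppose $D_{ab}(\theta)>0$ but $\phi(a)=\phi(b)$. Then $\phi$ is constant on the nonempty open set of alternatives that $\theta$ ranks strictly between $a$ and $b$. On that set, all types strictly between $\theta$ and a given interior type have the same preferences. This contradicts the Spence–Mirrlees condition. So $g$ represents the preferences of $\theta$ as well. ∎

## Appendix C. Proof of Theorem 3

**Necessity.** Let $f(\theta)\cdot g(a)$ be a representation, with $f$ and $g$ valued in $\mathbb R^2$. For $\theta\ne\eta$, the vectors $f(\theta)$ and $f(\eta)$ are linearly independent. Otherwise one of these types would be indifferent whenever the other is. By strict SCD, the latter's utility would then be a continuous injection of $A$ into $\mathbb R$, which is impossible.

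Given the premises of closure, put $\Delta_i=g(a_i')-g(a_i)$. Then $\Delta_i-\Delta_{i-1}$ is orthogonal to both $f(\eta)$ and $f(\theta_i)$, so it is zero. Hence $g(a_3')-g(a_0')=g(a_3)-g(a_0)$, and the conclusion of closure follows.

**Sufficiency.** I use the two-factor additive representation theorem (Debreu, 1960; Wakker, 1989, Theorem III.4.1). Consider a continuous weak order on a product of two intervals that is strictly increasing in each coordinate. Suppose it satisfies the *hexagon condition*:
$$(x_1,y_0)\sim(x_0,y_1)\ \text{ and }\ (x_2,y_0)\sim(x_1,y_1)\sim(x_0,y_2)\ \implies\ (x_2,y_1)\sim(x_1,y_2).$$
Then it has a continuous representation $\varphi(x)+\psi(y)$, unique up to a common positive factor and additive constants.

*Step 1: coordinates.* Fix types $\alpha<\beta<\omega$. By strict SCD and invariance of domain, $x=u(a,\alpha)$ and $y=u(a,\omega)$ identify $A$ with a connected open subset of the plane. Its vertical sections are indifference sets of $\alpha$, hence intervals. So $A$ is contractible. Strict SCD also shows that every type other than $\alpha$ has utility strictly monotonic in $y$, and that the utility of $\beta$ is strictly increasing in both coordinates.

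On any open rectangle in $A$, the preference of $\beta$ satisfies the hexagon condition. To see this, apply closure with $\eta=\alpha$, $(\theta_1,\theta_2,\theta_3)=(\omega,\beta,\omega)$, and
$$(a_i)=(x_2,y_0),\,(x_1,y_0),\,(x_0,y_1),\,(x_1,y_1),$$
$$(a_i')=(x_2,y_1),\,(x_1,y_1),\,(x_0,y_2),\,(x_1,y_2).$$

By the uniqueness statement, the germs of the resulting maps $(\varphi,\psi)$ form a covering space of $A$. A global section gives a local homeomorphism $g=(g_1,g_2):A\to\mathbb R^2$. Near each point, $g_1$, $g_2$, and $g_1+g_2$ represent the preferences of $\alpha$, $\omega$, and $\beta$, respectively.

*Step 2: translation invariance.* Fix a type $\theta$ and a point of $A$. Use $g$ as coordinates, with the origin at that point. I claim that for $a,b,s$ near the origin,
$$a\sim_\theta b\implies a+s\sim_\theta b+s.\tag{5}$$

For vertical $s$, let $c$ satisfy $a\sim_\omega c\sim_\beta b$. Apply closure to $(a,c,b,b)$ and its translate by $s$, with $\eta=\alpha$ and $(\theta_1,\theta_2,\theta_3)=(\omega,\beta,\omega)$. For horizontal $s$, exchange the roles of $\alpha$ and $\omega$. Composing the two cases gives (5).

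*Step 3: linearity.* Let $\theta\ne\alpha$. Each $a$ near the origin is indifferent for $\theta$ to a unique point $(0,\rho(a))$. The function $\rho$ is continuous, and $\rho$ or $-\rho$ represents the preference of $\theta$ near the origin. By (5),
$$a+b\ \sim_\theta\ (0,\rho(a))+b\ \sim_\theta\ (0,\rho(a)+\rho(b)).$$
So $\rho$ is additive, and hence linear, near the origin.

Thus, near each point of $A$, the preference of $\theta$ is represented by $f\cdot g$ for a unique unit vector $f$. This is also true of $\theta=\alpha$. The vector is locally constant on $A$, so it is a constant $f(\theta)$.

The function $f(\theta)\cdot g$ is locally constant on each indifference set of $\theta$. These sets are connected, so $f(\theta)\cdot g=\Phi(u(\cdot,\theta))$ for some function $\Phi$ on the interval $u(A,\theta)$. Because $u(\cdot,\theta)$ is an open map, $\Phi$ is locally strictly increasing, and hence strictly increasing. Therefore $f(\theta)\cdot g(a)$ represents the preferences of every type. ∎

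## References

Aurenhammer, F. (1987): "A Criterion for the Affine Equivalence of Cell Complexes in $\mathbb R^d$ and Convex Polyhedra in $\mathbb R^{d+1}$," *Discrete & Computational Geometry*, 2, 49–64.

Blaschke, W., and G. Bol (1938): *Geometrie der Gewebe*, Springer.

Caplin, A., and B. Nalebuff (1991): "Aggregation and Social Choice: A Mean Voter Theorem," *Econometrica*, 59, 1–23.

Caradonna, P., and Z. Raines (2026): "Interpersonally Comparable Utility," arXiv:2608.25043.

Debreu, G. (1960): "Topological Methods in Cardinal Utility Theory," in *Mathematical Methods in the Social Sciences, 1959*, Stanford University Press.

Gilboa, I., and D. Schmeidler (2003): "A Derivation of Expected Utility Maximization in the Context of a Game," *Games and Economic Behavior*, 44, 184–194.

Grandmont, J.-M. (1978): "Intermediate Preferences and the Majority Rule," *Econometrica*, 46, 317–330.

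Harsanyi, J. C. (1955): "Cardinal Welfare, Individualistic Ethics, and Interpersonal Comparisons of Utility," *Journal of Political Economy*, 63, 309–321.

Hilbert, D. (1899): *Grundlagen der Geometrie*, Teubner.

Hurewicz, W., and H. Wallman (1941): *Dimension Theory*, Princeton University Press.

Kartik, N., and A. Kleiner (2024): "Convex Choice," arXiv:2406.19063.

Kartik, N., S. Lee, and D. Rappoport (2024): "Single-Crossing Differences in Convex Environments," *Review of Economic Studies*, 91; arXiv:2212.12009.

O'Callaghan, P. H. (2019): "Second-Order Inductive Inference: An Axiomatic Approach," arXiv:1904.02934.

Perea, A. (2025): "Expected Utility as an Expression of Linear Preference Intensity," *Theory and Decision*.

Wakker, P. P. (1989): *Additive Representations of Preferences*, Kluwer.
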